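# Power-law tails of the resistance in boundary-driven disordered Heisenberg chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations of boundary-driven disordered spin chains have shown no fat tails in the distribution of the resistance $R$, and have suggested that a fractional power of $R$ is Gaussian. We study the same Lindblad-driven XXZ chain analytically and find a heavier tail than this scenario allows. For Gaussian random fields of any strength $W$, and for strong box disorder, the probability that $R$ exceeds $r$ is at least a power $r^{-\beta}$, up to values of $r$ exponentially large in the length $L$. The exponent $\beta$ tends to zero at strong disorder, where the mean resistance grows exponentially. In linear response we also prove an exponential upper bound on $R$ for every realization. For Gaussian fields the growth rate of a high moment of order $s$ is then fixed, up to constants, to be $s\ln(sW^2)$. Hence no power of $R$ has Gaussian moments at any $W>0$. The lower bounds combine a weak-link inequality with the rare-region theorem of De Roeck, Giacomin, Huveneers and Prośniak. Weak box disorder remains open.

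## I. Introduction

The resistance of a chain grows linearly with its length if transport is diffusive, and exponentially if the chain is localized. Numerical studies of the random-field Heisenberg chain report an intermediate regime, $R\sim L^\gamma$ with $\gamma>1$ [1–3]. The Griffiths picture attributes it to rare insulating segments [2]. These are exponentially improbable and exponentially resistive in their length, so they should give the distribution of $R$ a power-law tail.

Schulz, Taylor, Scardicchio and Žnidarič [4] tested this prediction on boundary-driven chains. For the Heisenberg model, with about 50 sites and box disorder $W\le1.3$, they found no fat tails, and an exponentially decaying gamma law fitted their data. They conjectured that, for any type of transport, $R^{1/\gamma}$ is additive and therefore Gaussian, as $\ln R$ is in Anderson localization [5].

Later simulations examined Griffiths effects in free chains with thermal inclusions [6,7]. Rigorous work has established exponential decay of the current in the driven Anderson model [8] and subdiffusion in chains with sparse interactions [9]. The closest result to ours is that of De Roeck, Giacomin, Huveneers and Prośniak [10], whose construction has since been tested numerically [11]. Building on Imbrie's method [12], they proved that a strongly disordered interacting segment is localized with at least exponentially small probability. They deduced that the typical heat current between Hamiltonian baths is subdiffusive. We know of no rigorous result on the distribution of the resistance in the interacting model of Ref. [4].

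We obtain such results for every anisotropy and every bath coupling.

1. At any fixed nonzero bias, $\mathbb P(R\ge r)\ge c\,r^{-\beta}$ for $1\le r\le e^{cL}$. This holds for Gaussian fields of every strength and for strong box disorder, and $\beta\to0$ as $W\to\infty$ (Theorem 3).
2. In linear response the resistance of every sample is at most exponentially large (Theorem 1). This gives two-sided bounds on the moments, and for Gaussian fields it excludes Gaussian moments for every power of $R$ (Theorem 4).
3. For Gaussian fields the extreme tail in linear response is a stretched exponential with the exact exponent $1/\lfloor L/2\rfloor$ (Theorem 5).

The lower bounds in Theorems 3 and 4 use one theorem of Ref. [10], stated in Sec. IV B. Everything else is proved here.

## II. Model and description of method

We consider $L\ge2$ spins with

$$H=\sum_{x=1}^{L-1}V_x+\sum_{x=1}^Lh_xs^z_x,\qquad V_x=s^{\rm x}_xs^{\rm x}_{x+1}+s^{\rm y}_xs^{\rm y}_{x+1}+\Delta s^z_xs^z_{x+1},\tag{1}$$

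where $s^\alpha=\sigma^\alpha/2$. The Heisenberg chain is $\Delta=1$. We write $Z_x=\sigma^z_x$ and $N=\sum_xZ_x$. The fields are independent, and either uniform on $[-W,W]$ (box disorder) or centered Gaussian with variance $W^2/3$. Reference [4] used the first law for $\Delta=1$ and the second for $\Delta=0$.

The driving is that of Ref. [4]:

$$\dot\rho=\mathcal L\rho=-i[H,\rho]+\frac\kappa2\sum_{k=1}^4\Big(L_k\rho L_k^\dagger-\tfrac12\{L_k^\dagger L_k,\rho\}\Big),\tag{2}$$

with $\kappa>0$, $L_{1,2}=\sqrt{1\pm\mu}\,\sigma_1^\pm$ and $L_{3,4}=\sqrt{1\pm\mu}\,\sigma_L^\mp$. In a steady state the spin current through every bond equals the injected current,

$$j=\tfrac\kappa2\,(\mu-{\rm Tr}\,\rho Z_1).$$

For $0<\mu\le1$ the resistance is $R_L(\mu)=\mu/|j|$. Its linear-response limit is $R_L(0)=1/g$, where $g=\lim_{\mu\to0}j/\mu$.

Throughout, $\bar\kappa=\max(\kappa,1/\kappa)$. Constants $c,C>0$ may depend on $W,\Delta,\kappa$, but not on $L,r,\mu$. Constants $C_\Delta$ depend only on $\Delta$.

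Our method relates the resistance to almost conserved operators. Put $\langle A,B\rangle=2^{-L}{\rm Tr}A^\dagger B$. The associated norm satisfies $\|A\|_2\le\|A\|\le2^{L/2}\|A\|_2$. Let $\Pi_x$ be the normalized partial trace over site $x$, and let $\Pi_x^\perp=1-\Pi_x$. An operator is *trivial on $x$* if $\Pi_x^\perp$ annihilates it.

At $\mu=0$ the dissipator is $-\kappa\mathsf D$ with $\mathsf D=\mathsf D_1+\mathsf D_L$. Here $\mathsf D_x$ multiplies a Pauli string by $0,\frac12,\frac12,1$ according as its factor at $x$ is $1,\sigma^{\rm x},\sigma^{\rm y},\sigma^z$. Thus

$$\tfrac12\Pi_x^\perp\le\mathsf D_x\le\Pi_x^\perp .$$

We write $\mathcal E(A)=\langle A,\mathsf DA\rangle$.

At $\mu=0$ the kernel of $\mathcal L$ consists of multiples of the identity, by a standard argument. If $\mathcal LO=0$, then $\mathcal E(O)=0$, so $O$ is trivial on site 1 and commutes with $H$. If $O$ is trivial on $1,\dots,k$, the components of $[H,O]=0$ containing $\sigma_k^{\rm x}$ and $\sigma_k^{\rm y}$ show that it is trivial on $k+1$.

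The steady state is therefore analytic near $\mu=0$, and $\rho=2^{-L}(1+\mu X+O(\mu^2))$. At first order, Eq. (2) reads

$$i[H,X]+\kappa\,\mathsf DY=0,\qquad Y=X-Z_1+Z_L .\tag{3}$$

By uniqueness of the traceless solution, $X$ is Hermitian and commutes with $N$.

**Lemma 1.** (a) With $\delta^2=8\bar\kappa\,2^Lg$,

$$\|[H,X]\|\le\delta,\qquad\|\Pi_1^\perp Y\|\le\delta,\qquad\|\Pi_L^\perp Y\|\le\delta .$$

(b) If $[H,Q]=0$, $\|\Pi_1^\perp(N-Q)\|_2\le\epsilon$ and $\|\Pi_L^\perp Q\|_2\le\epsilon$, then $g\le2\kappa\epsilon^2$.

*Proof.* By definition $g=-\frac\kappa2\langle Z_1,Y\rangle$. Pairing (3) with $N$ gives $\langle Z_1+Z_L,Y\rangle=0$, so $\langle Z_1-Z_L,\mathsf DY\rangle=-4g/\kappa$. Pairing (3) with $X$ gives $\langle X,\mathsf DY\rangle=0$. Hence

$$\mathcal E(Y)=4g/\kappa .$$

Each of $\|\mathsf DY\|_2^2$, $\|\Pi_1^\perp Y\|_2^2$ and $\|\Pi_L^\perp Y\|_2^2$ is at most $2\mathcal E(Y)$. Together with (3), this proves (a).

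For (b), let $T=2Q-N$, which commutes with $H$. Equation (3) gives $\langle T,\mathsf DY\rangle=0$, so $S=T-Z_1+Z_L$ satisfies $\langle S,\mathsf DY\rangle=\mathcal E(Y)$. By Cauchy–Schwarz, $\mathcal E(Y)\le\mathcal E(S)$. Finally, $\Pi_1^\perp S=-2\Pi_1^\perp(N-Q)$ and $\Pi_L^\perp S=2\Pi_L^\perp Q$, so $\mathcal E(S)\le8\epsilon^2$. ∎

Part (b) is an operator version of the Dirichlet principle for non-reversible Markov chains [13].

## III. The non-interacting sector

### A. Additivity

We test the scenario of Ref. [4] through two properties.

**(P)** Every moment $\mathbb E R^s$, $s>0$, is bounded by a power of $L$. This holds if $R^{1/\gamma}$ has Gaussian tails, or if $R$ has the exponential tail of a gamma law, on a scale polynomial in $L$.

**(G)** For some $\alpha>0$, all moments of $R^\alpha$, centered and scaled to unit variance, converge to those of a Gaussian. No assumption is made on the scale of $R$.

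Under (G) the standardized variable converges in law to a Gaussian. Since $R^\alpha\ge0$, its standard deviation must be negligible compared with its mean. So (G) implies

$$\mathbb E R^{k\alpha}\big/(\mathbb E R^\alpha)^k\to1\qquad\text{for every integer }k\ge1.\tag{4}$$

To contradict (4) we need an upper bound on the resistance as well as a lower one.

### B. A single magnon

The upper bound comes from the states with at most one up spin, where the chain is an Anderson model for every $\Delta$. They form an exponentially small part of the Hilbert space, which costs a factor $2^L$. Restriction to the one-particle sector has also been used to bound propagation from below in the XY chain [14].

**Theorem 1.** For all fields and every site $x$, put $b_k=3+|\Delta|+2|h_k-h_x|$. Then

$$R_L(0)\le4\bar\kappa\,L(L+1)^2\,2^L\,F^2,\qquad F=\max\Big\{\prod_{k<x}b_k,\ \prod_{k>x}b_k\Big\}.\tag{5}$$

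*Proof.* Let $|0\rangle$ be the all-down state and $|k\rangle=\sigma_k^+|0\rangle$. On the span of $|1\rangle,\dots,|L\rangle$, $H$ equals a constant plus $A/2$. The matrix $A$ is tridiagonal, with off-diagonal entries 1 and

$$A_{kk}=2h_k+\Delta(\delta_{k1}+\delta_{kL}).$$

Let $\xi$ be the restriction of $X-\langle0|X|0\rangle$ to this span. Lemma 1(a) gives $\|[A,\xi]\|\le2\delta$.

Write $X=Z_1+X'+\Pi_1^\perp Y$. The operator $X'=\Pi_1Y-Z_L$ commutes with $N$ and with $\sigma_1^+$. So $|0\rangle$ and $|1\rangle$ are eigenvectors of $X'$ with the same eigenvalue. This, and the same argument at the right end, give

$$\|(\xi-2)|1\rangle\|\le2\delta,\qquad\|(\xi+2)|L\rangle\|\le2\delta .$$

The spectral measure of $A$ at $|x\rangle$ has mean $A_{xx}$ and variance at most 2. At least half of its weight lies within distance 2 of the mean. So $A$ has a normalized eigenvector $\psi$, with eigenvalue $E$, such that

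$$|E-A_{xx}|\le2,\qquad|\psi_x|^2\ge1/(2L).$$

In particular $1+|E-A_{kk}|\le b_k$ for all $k$.

The vector $w=(\xi-2)\psi$ satisfies $|w_1|\le2\delta$ and $(A-E)w=[A,\xi]\psi$. With $w_0=0$, this gives

$$|w_{k+1}|\le|E-A_{kk}|\,|w_k|+|w_{k-1}|+2\delta .$$

By induction, $|w_x|\le2\delta\,x\prod_{k<x}b_k$. Starting from the right end, $w'=(\xi+2)\psi$ obeys $|w'_x|\le2\delta(L+1-x)\prod_{k>x}b_k$.

Since $w'-w=4\psi$, we get $4/\sqrt{2L}\le2\delta(L+1)F$. Inserting $\delta^2=8\bar\kappa2^Lg$ proves (5). ∎

We use two choices of $x$. Taking $x=\lceil L/2\rceil$, and then taking the site where $|h_x|$ is smallest, gives

$$F\le\big(3+|\Delta|+4\max_k|h_k|\big)^{\lfloor L/2\rfloor}\qquad\text{and}\qquad F\le\prod_{k=1}^L\big(3+|\Delta|+4|h_k|\big),\tag{6}$$

respectively. The role of the central site agrees with the strong-disorder analysis of the free chain by Monthus [15].

## IV. Interacting disordered Heisenberg model

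### A. Weak links

The Griffiths picture assumes that an insulating segment obstructs the whole chain. We first prove a form of this whose only input is the resistance of the segment itself.

**Theorem 2.** Let $B\subset[1,L]$ be an interval of $\ell\ge2$ sites. Let $R_B$ be its linear-response resistance when it is cut out and driven at its own ends. For all fields, all $0<\mu\le1$ and every steady state,

$$R_L(\mu)\ge\frac{\mu}{C_0}\sqrt{2^{-\ell}R_B},\qquad C_0=(\kappa+1+|\Delta|)\sqrt{8\bar\kappa}.\tag{7}$$

*Proof.* Let $B=[x_1,x_2]$, and let a subscript $B$ denote the quantities of Sec. II for the isolated segment. Put $Q=(N_B+X_B)/2$. By Lemma 1(a), the three operators

$$[H_B,Q],\qquad O_1=\Pi_{x_1}^\perp(N_B-Q)=-\tfrac12\Pi_{x_1}^\perp Y_B,\qquad O_2=\Pi_{x_2}^\perp Q=\tfrac12\Pi_{x_2}^\perp Y_B$$

have norm at most $\delta_B/2$. We apply $\mathcal L^\dagger$ to the dressed magnetization

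$$\tilde Q=\sum_{x<x_1}Z_x+Q=\sum_{x\le x_2}Z_x-(N_B-Q).$$

The terms of $H$ lying entirely outside $B$ commute with $\tilde Q$. The terms inside contribute $i[H_B,Q]$.

If $x_1>1$, the left bath contributes $\kappa(\mu-Z_1)$, and the bond entering $B$ contributes $-i[V_{x_1-1},O_1]$. If $x_1=1$, the left bath contributes $\kappa(\mu-Z_1)$ minus its action on $O_1$.

At the other end the only contribution is $i[V_{x_2},O_2]$ if $x_2<L$, and the action of the right bath on $O_2$ if $x_2=L$.

Each bath acts with norm at most $2\kappa$, and $\|V_x\|\le(2+|\Delta|)/4$. Hence

$$\|\mathcal L^\dagger\tilde Q-\kappa(\mu-Z_1)\|\le2(\kappa+1+|\Delta|)\,\delta_B .$$

In a steady state $\mathcal L^\dagger\tilde Q$ has expectation zero and $\kappa(\mu-Z_1)$ has expectation $2j$. So $|j|\le(\kappa+1+|\Delta|)\delta_B$, which is (7). ∎

This gives a criterion for power-law tails that applies at any disorder strength.

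**Corollary.** Suppose that there are $A_0,I>0$ and $\theta>\ln2$ such that

$$\mathbb P\big(R_\ell(0)\ge A_0e^{\theta\ell}\big)\ge e^{-I\ell}\qquad\text{for all }\ell\ge2 .$$

Put $\lambda=(\theta-\ln2)/2$, $\beta=I/\lambda$ and $u=C_0A_0^{-1/2}r/\mu$. If $u\ge1$ and $L\ge\ell:=2+\lfloor\lambda^{-1}\ln u\rfloor$, then

$$\mathbb P\big(R_L(\mu)\ge r\big)\ge1-\exp\big(-\lfloor L/\ell\rfloor\,e^{-2I}u^{-\beta}\big).\tag{8}$$

*Proof.* We have $e^{\lambda\ell}\ge u$. By (7), one segment of length $\ell$ with $R_B\ge A_0e^{\theta\ell}$ forces $R_L(\mu)\ge r$. The chain contains $\lfloor L/\ell\rfloor$ disjoint segments. Each has this property independently, with probability at least $e^{-I\ell}\ge e^{-2I}u^{-\beta}$. ∎

### B. Rare insulating samples

To verify the criterion we use Theorem 1 of Ref. [10], with the bound on the $ZZ$ couplings set to 1.

> Consider on $\ell$ sites
> $$H'=\sum_x\theta_xZ_x+\sum_xJ_xZ_xZ_{x+1}+\sum_{\mathcal I}(t/2)^{|\mathcal I|}K_{\mathcal I}.$$
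> The $\theta_x$ are independent and uniform on $[0,1]$, and $|J_x|<1$. Each $K_{\mathcal I}$ is a Hermitian operator of norm at most 1, supported on the interval $\mathcal I$. There are constants $t_0,c_1,c_2>0$ such that, for $t<t_0$, the following holds with probability at least $\exp(-t^{c_2}\ell)$. There is a unitary $U$ such that $U^\dagger H'U$ is diagonal in the $Z$ basis. For every $O$ supported on an interval, both $UOU^\dagger$ and $U^\dagger OU$ can be written as $\sum_{n\ge0}O_n$. Here $O_n$ is supported within distance $n$ of that interval, and $\|O_n\|\le t^{c_1n}\|O\|$.

**Proposition 1.** There are absolute constants $a,b>0$ and a constant $M_0=M_0(\Delta)$, with $a\ln M_0\ge3$, such that the following holds. If the density of the fields is at least $p_0$ on an interval of length $M\ge M_0$, then for all $\ell\ge2$

$$\mathbb P\Big(R_\ell(0)\ge\frac{M^{a\ell}}{4\kappa}\Big)\ge e^{-I\ell},\qquad I=M^{-b}-\ln(p_0M).\tag{9}$$

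*Proof.* The joint law of the fields dominates $(p_0M)^\ell$ times the uniform law on that interval. So it suffices to treat $h_x=h_*+M\theta_x$ with uniform $\theta_x$. Then $H=\frac{h_*}2N+\frac M2H'$, where $H'$ has the quoted form with

$$J_x=\frac{\Delta}{2M},\qquad t=\frac2{\sqrt M},\qquad K_{\{x,x+1\}}=\tfrac12\big(\sigma^{\rm x}_x\sigma^{\rm x}_{x+1}+\sigma^{\rm y}_x\sigma^{\rm y}_{x+1}\big).$$

Choose $M_0$ so large that $|J_x|<1$, $t<t_0$, $t\le M^{-1/4}$ and $q:=t^{c_1}\le1/16$. With $b=c_2/4$, the unitary $U$ exists with probability at least $\exp(-M^{-b}\ell)$.

The quoted theorem does not say that $U$ conserves $N$, so we construct the conserved magnetizations separately. The spectrum of $H'$ is almost surely simple. Indeed, its discriminant is a polynomial in the $\theta_x$, and is nonzero when $\theta_x$ is a large multiple of $2^x$. Therefore $U^\dagger NU$ is diagonal.

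Let $\mathcal P$ take the diagonal part in the $Z$ basis, and define

$$\tau_x=U\,\mathcal P(U^\dagger Z_xU)\,U^\dagger .$$

These operators commute with $H'$ and with $N$, hence with $H$. They satisfy $\sum_x\tau_x=N$.

The map $\mathcal P$ increases neither norms nor supports. Applying the locality statement twice therefore gives $\tau_x=\sum_{k\ge0}\tau_{x,k}$, where $\tau_{x,k}$ is supported within distance $k$ of $x$ and $\|\tau_{x,k}\|\le(k+1)q^k$.

Let $m=\lfloor\ell/2\rfloor$ and $Q=\sum_{x\le m}\tau_x$. A term of $Q$ can reach site $\ell$ only if $k\ge m$, and for each $k$ at most $k+1$ terms do so. The same is true of the terms of $N-Q$ that reach site 1. So Lemma 1(b) applies with

$$\epsilon=\sum_{k\ge m}(k+1)^2q^k\le\sum_{k\ge m}(4q)^k\le\tfrac43\,q^{m/2}.$$

Thus $g\le4\kappa q^m$. Since $m\ge\ell/3$ and $q\le M^{-c_1/4}$, we obtain (9) with $a=c_1/12$. We enlarge $M_0$ if necessary so that $a\ln M_0\ge3$. ∎

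For box disorder with $W\ge W_0:=M_0/2$, we take $M=2W$, so $I=(2W)^{-b}$.

For Gaussian fields we may use $[-M/2,M/2]$ with any $M\ge\max(M_0,W)$. Then

$$I\le1+\ln\sqrt{2\pi/3}+\frac{3M^2}{8W^2}\le\frac{2M^2}{W^2}.\tag{10}$$

A weakly disordered Gaussian chain thus contains strongly disordered segments at a cost that is only exponential in their length.

### C. The tail and the moments

**Theorem 3.** Let the fields be Gaussian with any $W>0$, or box distributed with $W\ge W_0$. There are $\beta,c,C>0$ such that the following holds for $0<\mu\le1$ and $r\ge1$. If $z=2r/\mu$ and $L\ge C\ln z$, then

$$\mathbb P\big(R_L(\mu)\ge r\big)\ge1-\exp\Big(-\frac{c\,L}{z^{\beta}\ln z}\Big).\tag{11}$$

In particular this probability is at least a constant times $(\mu/r)^\beta$. The exponent can be chosen so that

$$\beta\le C_\Delta\times\begin{cases}W^{-2},&\text{Gaussian, }W\le M_0,\\ 1/\ln W,&\text{Gaussian, }W\ge M_0,\\ W^{-b},&\text{box, }W\ge W_0 .\end{cases}$$

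*Proof.* Insert (9) into the Corollary, with $A_0=1/(4\kappa)$ and $\theta=a\ln M$. Then $\lambda\ge\frac a4\ln M$, so $\beta\le4I/(a\ln M)$. Take $M=2W$ for box disorder and $M=\max(M_0,W)$ for Gaussian disorder.

In (8), $u\ge1$ is a constant multiple of $z$. Hence $\ell\le C\ln z$ and $\lfloor L/\ell\rfloor\ge L/(2C\ln z)$, which gives (11). ∎

Here $\beta$ is the exponent of the cumulative tail, so fat tails in the sense of Ref. [4] correspond to $\beta<1$. At fixed $\mu>0$, the theorem has three consequences.

*Property (P) fails.* Choosing $\ln z=L/C$ gives $\mathbb E R_L(\mu)^s\ge e^{cL}$ for each $s>\beta$ and large $L$, with $c$ depending on $s$. At strong disorder this includes $s=1$. The mean resistance is then exponentially large and defines no finite exponent $\gamma$.

*Typical transport is subdiffusive when $\beta<1$.* With probability tending to one, $R_L(\mu)\ge(L/\ln^2L)^{1/\beta}$. This is the analogue, for spin and for Lindblad driving, of the heat-current bound of Ref. [10].

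*At strong disorder a power-law median forces a fat tail.* Suppose the median $R_{\rm med}$ is at most $L^\gamma$. For $L^\gamma\le y\le e^{cL}$ and large $L$,

$$\mathbb P(R_L(\mu)\ge yR_{\rm med})\ge\mathbb P(R_L(\mu)\ge y^2)\ge c\,\mu^\beta y^{-2\beta},$$

and $2\beta<1$ when $W$ is large.

In linear response Theorem 1 supplies the opposite bound. Define

$$\Lambda_L(s)=L^{-1}\ln\mathbb E R_L(0)^s .$$

**Theorem 4.** Fix $s\ge1$ and let $L$ be sufficiently large.

(a) For box disorder with $W\ge W_0$,

$$\tfrac a2\,s\ln W\le\Lambda_L(s)\le s\ln(7+2|\Delta|+8W).$$

(b) There is $C_\Delta>1$ such that, for Gaussian fields with any $W>0$ and $sW^2\ge C_\Delta$,

$$\tfrac a4\,s\ln(sW^2)\le\Lambda_L(s)\le2s\ln(sW^2).$$

(c) For Gaussian fields with any $W>0$, and every $\alpha>0$, there is an integer $k$ such that, for all large $L$,

$$\mathbb E R_L(0)^{k\alpha}\ge e^{L}\,\big(\mathbb E R_L(0)^\alpha\big)^k .$$

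In particular, property (G) fails for every power.

*Proof.* By (9),

$$\Lambda_L(s)\ge s\,a\ln M-I-O(1/L).$$

For (a), take $M=2W$ and use $I\le1$ and $a\ln M\ge3$. The upper bound follows from (5) and the first inequality in (6).

For (b), take $M=W\sqrt s$. Then $I\le2s$ by (10), and the lower bound follows once $C_\Delta$ is large. For the upper bound use the second inequality in (6), independence of the fields, and $(\mathbb E|h|^{2s})^{1/2s}\le W\sqrt s$. They give

$$\Lambda_L(s)\le s\ln\big[2(3+|\Delta|+4W\sqrt s)^2\big]+o(1).$$

This is at most $2s\ln(sW^2)$ once $C_\Delta$ is large.

For (c), the upper bound in (b) and Jensen's inequality show that $\Lambda_L(\alpha)$ is bounded above uniformly in large $L$. The lower bound in (b) grows faster than linearly in $s$. So $\Lambda_L(k\alpha)-k\Lambda_L(\alpha)\ge1$ for a suitable $k$, which contradicts (4). ∎

Part (c) does not require knowing whether the typical sample is diffusive, subdiffusive or localized.

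The scale $W^{-2}$ of the exponent at weak Gaussian disorder is also correct from both sides, at exponentially large $r$. Let $W\le1$ and $r=C_\Delta^{4L}$, with $C_\Delta$ from (b). Markov's inequality with $s=C_\Delta/W^2$ gives

$$\mathbb P(R_L(0)\ge r)\le r^{-C_\Delta/(2W^2)}$$

for large $L$. Equations (9) and (10), with a fixed $M\ge M_0$ such that $M^a>C_\Delta^4$, give a lower bound $r^{-C'_\Delta/W^2}$.

### D. Potential steps and the extreme tail

We end with an explicit insulating configuration that does not use Ref. [10]. Its mechanism is the approximate conservation law created by a large energy step, familiar from prethermalization [16].

**Proposition 2.** Let $\ell\ge2$, $m=\lfloor\ell/2\rfloor$, $\varrho\ge1$ and $M=4(1+|\Delta|)\ell\varrho$. Suppose $h_x$ lies within $M/(4\ell)$ of $M/2$ for $x\le m$, and within $M/(4\ell)$ of $-M/2$ for $x>m$. Then

$$R_\ell(0)\ge\frac{\varrho^{2m}}{32\kappa\,\ell^4}.\tag{12}$$

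*Proof.* Replace each $V_y$ by $t_yV_y$, with complex $|t_y|\le\varrho$. Write $N_{\le y}=\sum_{x\le y}Z_x$. Up to a multiple of $N$, the Hamiltonian is $\frac M2N_{\le m}+H_1(t)$. The remaining fields and the bonds each contribute at most $M/8$ to the norm of $H_1(t)$.

The unperturbed levels $M\nu/2$, with $\nu$ an eigenvalue of $N_{\le m}$, are spaced by $M$. On the circle of radius $M/2$ around each of them, the resolvent has norm at most $4/M$. The corresponding Riesz projections $P_\nu(t)$ are therefore analytic in $t$ and have norm at most 2. The operator

$$Q(t)=\sum_\nu\nu P_\nu(t)$$

commutes with the Hamiltonian and with $N$, and $\|Q(t)\|\le2m(m+1)\le\ell^2$.

If $t_y=0$, the chain splits into two pieces. Then $Q$ is the sum of the operators defined in the same way on each piece. For $y\le m$, the left piece conserves $N_{\le y}$ and contributes exactly $N_{\le y}$, so $N-Q$ is trivial on site 1. For $y\ge m$, the right piece contributes zero, so $Q$ is trivial on site $\ell$.

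Thus $\Pi_1^\perp(N-Q)$ and $\Pi_\ell^\perp Q$ are analytic, are bounded in norm by $4\ell^2$, and each vanishes on at least $m$ coordinate hyperplanes. Apply the Schwarz lemma in these $m$ variables. At $t_y\equiv1$ both norms are at most $4\ell^2\varrho^{-m}$, and Lemma 1(b) gives (12). ∎

For box disorder, choosing $M=W$ at large $W$ shows that the power $W^{2\lfloor L/2\rfloor}$ in (5) and (6) cannot be lowered. For Gaussian fields we obtain the following.

**Theorem 5.** Let the fields be Gaussian with any $W>0$, and let $m=\lfloor L/2\rfloor$. For $r\ge C^L$,

$$\exp\big(-CL^3r^{1/m}\big)\le\mathbb P\big(R_L(0)\ge r\big)\le2L\exp\big(-c\,r^{1/m}\big).\tag{13}$$

Moreover, for $0<\mu\le1$, $r\ge1$, $z=2r/\mu$ and $L\ge C\ln z$,

$$\mathbb P\big(R_L(\mu)\ge r\big)\ge\exp(-C\ln^3z).\tag{14}$$

*Proof.* The configuration of Proposition 2 confines each field to an interval of length at least 2 inside $[-M,M]$. Its probability is therefore at least $\exp(-C\ell M^2)\ge\exp(-C'\ell^3\varrho^2)$.

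For the lower bound in (13), take $\ell=L$ and $\varrho^{2m}=32\kappa L^4r$. Then $\varrho\ge1$ and $\varrho^2\le Cr^{1/m}$.

For the upper bound, (5) and (6) show that $R_L(0)\ge r\ge C^L$ requires $\max_k|h_k|\ge c\,r^{1/2m}$. A union bound completes the proof of (13).

For (14), take $\varrho=4$. By (7) and (12), one such segment forces $R_L(\mu)\ge c\,\mu\,2^{\ell/2}\ell^{-2}$. This exceeds $r$ for some $\ell\le C\ln z$. ∎

Equation (14) is weaker than Theorem 3. It already excludes Gaussian or exponential tails on a polynomial scale for Gaussian fields, independently of Ref. [10].

## V. Conclusion and perspective

The resistance distribution of the boundary-driven Heisenberg chain does not, in general, decay faster than every power. For Gaussian fields of any strength its tail is at least a power law over an exponentially wide range, and in linear response no power of the resistance has Gaussian moments. At strong disorder, box or Gaussian, the bound reaches the fat-tail range and the mean resistance is exponentially large. The Gaussian law proposed in Ref. [4] therefore cannot describe the tails or the moments for every type of transport.

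These results do not contradict the data of Ref. [4], and they leave several questions open.

- The threshold $W_0$ is not explicit, and the simulated range of box disorder, $W\le1.3$, is not covered. The Corollary gives a sufficient condition for power-law tails there, in terms of the resistances of short samples.
- We do not determine the exact tail exponent, nor do we exclude a Gaussian core of the distribution.
- The full range of $r$ in Theorem 3 is obtained at nonzero bias, with explicit dependence on $\mu$. The upper bounds are proved only for $\mu\to0$.

A natural next step is to decide whether the upper bound in Theorem 4(a) is sharp, that is, whether $\Lambda_L(s)\sim s\ln W$ when $L\to\infty$ is followed by $W\to\infty$.

## References

1. Y. Bar Lev, G. Cohen and D. R. Reichman, Phys. Rev. Lett. **114**, 100601 (2015).
2. K. Agarwal, S. Gopalakrishnan, M. Knap, M. Müller and E. Demler, Phys. Rev. Lett. **114**, 160401 (2015).
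3. M. Žnidarič, A. Scardicchio and V. K. Varma, Phys. Rev. Lett. **117**, 040601 (2016).
4. M. Schulz, S. R. Taylor, A. Scardicchio and M. Žnidarič, *Phenomenology of anomalous transport in disordered one-dimensional systems*, arXiv:1909.09507.
5. P. W. Anderson, D. J. Thouless, E. Abrahams and D. S. Fisher, Phys. Rev. B **22**, 3519 (1980).
6. S. R. Taylor and A. Scardicchio, arXiv:2007.13783.
7. X. Turkeshi, D. Barbier, L. F. Cugliandolo, M. Schirò and M. Tarzia, arXiv:2111.14695.
8. K. Yamaga, arXiv:2009.10943.
9. W. De Roeck, F. Huveneers and S. Olla, arXiv:1909.07322.
10. W. De Roeck, L. Giacomin, F. Huveneers and O. Prośniak, *Absence of normal heat conduction in strongly disordered interacting quantum chains*, arXiv:2408.04338.
11. A. Scardicchio and S. L. Sondhi, arXiv:2609.13834.
12. J. Z. Imbrie, J. Stat. Phys. **163**, 998 (2016).
13. A. Gaudillière and C. Landim, Probab. Theory Relat. Fields **158**, 55 (2014).
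14. M. Gebert and M. Lemm, arXiv:1601.03383.
15. C. Monthus, arXiv:1701.02102.
16. D. Abanin, W. De Roeck, W. W. Ho and F. Huveneers, Commun. Math. Phys. **354**, 809 (2017).
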